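\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GC}{\mathsf{GC}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\fG}{\mathsf{fG}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title{Elementary degree bounds for the stable cohomology of graph complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

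\begin{abstract}
Felder, Naef and Willwacher studied three graph complexes attached to the manifolds $\#^g S^m\times S^m$. They showed that for large $g$ the cohomology in each weight lies in a single degree, and deduced stable Koszulness. We give a short self-contained proof. One degree bound is a sum-of-squares estimate and the other is an induction on the loop order. The proof needs no moduli spaces of curves, no invariant theory and no comparison between the three complexes, and it slightly improves the stable ranges.
\end{abstract}

\maketitle

\section{Introduction}
Fix an integer $m\geq 1$ and write
\[
W_g=\#^g S^m\times S^m,\qquad W_{g,1}=W_g\setminus D^{2m}.
\]
Felder, Naef and Willwacher \cite{FNW} associate three dg Lie algebras of connected, at least trivalent graphs to these manifolds.
\begin{itemize}
\item In $\GC_{(g),1}^\tp$ the vertices carry decorations from $H_m(W_{g,1})$, and tadpoles (edges from a vertex to itself) are permitted. The differential splits a vertex or joins two decorations to an edge.
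\item In $\GC_{(g),1}$ tadpoles are set to zero.
\item In $\GC^\ex_{(g)}$ tadpoles are again zero, the top class of $W_g$ is a further decoration, and $2g$ elements of weight one and degree $-m$ are adjoined.
\end{itemize}
The definitions are recalled in section \ref{sec:def}. A graph with $e$ edges, $v$ vertices and decorations of total degree $mD$ has \emph{weight}
\[
W=2(e-v)+D,
\]
and $\gr^W$ denotes the part of weight $W$. We give a new proof of the main vanishing theorem of \cite{FNW}.

\begin{thm}\label{thm:main}
Let $W\geq 1$ and $k=(1-m)W+j$. Then $\gr^WH^k(\fg)=0$ in each of the following cases.
\begin{enumerate}[(i)]
\item $\fg=\GC_{(g),1}^\tp$ or $\fg=\GC_{(g),1}$, with $j<0$ and $g\geq 0$.
\item $\fg=\GC_{(g)}^\ex$, with $j<0$ and $g\geq 2$.
\item $\fg$ is any of the three dg Lie algebras, with $j>0$ and $g\geq W+3-2j$.
\end{enumerate}
In particular, $\gr^WH(\fg)$ is concentrated in degree $(1-m)W$ when $g\geq W+1$.
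\end{thm}

The companion result on Chevalley--Eilenberg cohomology then takes only a few more lines.

\begin{thm}\label{thm:CE}
For each of the three dg Lie algebras, $\gr^WH^k_{CE}(\fg)=0$ if $k\neq mW$ and $g\geq 3W-1$.
\end{thm}

These are \cite[Theorems 3 and 4]{FNW}, which are stated for the ranges $g\geq W+2$ and $g\geq 3W$. As in that paper, the two theorems determine the stable cohomology. Let $\ft$ be the quadratic Lie algebra generated by $\gr^1H(\fg)$ whose relations are the kernel of the bracket $\wedge^2\gr^1H(\fg)\to\gr^2H(\fg)$. Let $\ft^!$ be its quadratic dual commutative algebra.

\begin{cor}[{cf.\ \cite[Theorems 5, 6 and Corollary 7]{FNW}}]\label{cor:Koszul}
Let $W_0\geq 2$ and $g\geq 3W_0-1$. In weights $\leq W_0$, the map $\ft\to H(\fg)$ is an isomorphism, $\ft$ is Koszul, and $C_{CE}(\fg)$ is quasi-isomorphic to $\ft^!$ through a zigzag of maps of dg commutative algebras.

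If $m=1$, $g\geq 6$ and $\fg=\GC^\ex_{(g)}$, then $\ft$ is generated by the $\Sp(2g)$-module $V(\lambda_3)$, and its relations are the invariant complement of $V(2\lambda_2)$ in $\wedge^2V(\lambda_3)$.
\end{cor}

Here $V(\lambda)$ is the irreducible module of highest weight $\lambda$, and the $\lambda_i$ are the fundamental weights. The last presentation is the one Hain found for the relative Malcev completion of the mapping class group \cite{Hain}.

The proof in \cite{FNW} has three substantial inputs.
\begin{itemize}
\item Part (i) is reduced to a bound of Chan, Galatius and Payne \cite{CGP}. That bound comes from the weight zero cohomology of moduli spaces of curves and a theorem of Harer \cite{Harer}.
\item Part (ii) is deduced from an exact sequence comparing $\GC_{(g),1}$ with $\GC^\ex_{(g)}$. This requires an action on graphical models of configuration spaces, and the centre of the homotopy Lie algebra of $W_g$.
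\item Part (iii) and Theorem \ref{thm:CE} use both fundamental theorems of invariant theory, with a separate analysis of the Chevalley--Eilenberg complex of $\GC^\ex_{(g)}$.
\end{itemize}
We replace the first two inputs by one induction (Proposition \ref{prop:rooted}), and the third by one inequality (Lemma \ref{lem:pos}). For Theorems \ref{thm:main} and \ref{thm:CE} only the definition of the complexes is taken from the literature. The comparison theorem of \cite{FNW} and its application to the Kashiwara--Vergne problem are separate results, which we neither use nor reprove.

Kupers and Randal-Williams \cite{KRW} proved stable Koszulness independently, by way of diffeomorphisms of high-dimensional manifolds and embedding calculus. Brun and Willwacher \cite{BW} treated odd dimensions. They also use invariant theory, and they obtain the lower bound from the computation by \v Severa and Willwacher \cite{SW} of the cohomology of internally connected graphs with any number of external vertices.

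Several ideas below are borrowed. The two basic filtrations, the trivalence estimate, the use of deletion and contraction, and the passage to Koszulness come from \cite{FNW}. Bounding graph cohomology by means of internally connected graphs goes back to Willwacher \cite{Wil}; see also \cite{BW}, \cite{KWZ} and the alternative argument indicated in \cite[section 6.1]{FNW}. Lemma \ref{lem:ext} is a standard contraction \cite{CW,FNW}, the filtration of words in Lemma \ref{lem:trees} is Priddy's \cite{Priddy}, and a transfer argument for undecorated graphs is used in \cite{KRW}. Lemma \ref{lem:pos} is a Bochner-type estimate for a Laplacian as in Kostant's work \cite{Kostant}. Much finer results on Koszul complexes of this kind are in \cite{SSW}. Our contribution is to use this estimate in place of invariant theory, and to run the induction with a single external vertex and with decorations in an \emph{algebra}, so that it covers the closed manifold too.

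\section{Notation and preliminaries}
\subsection{Conventions}
We work over $\Q$ with the Koszul sign rule, and $S(-)$ is the free graded commutative algebra. All complexes split into finite-dimensional pieces. Vanishing of homology in a given degree may therefore be checked on the associated graded of a filtration. Taking coinvariants of a finite group commutes with homology. We need the following standard fact.

\begin{lemma}\label{lem:indec}
Let $\phi\colon(S(I),d)\to(S(I'),d)$ be a weight-preserving quasi-isomorphism of dg commutative algebras whose generators have positive weight. Then the induced map of indecomposables $I\to I'$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Assume the claim in weights $<W$. Filter the decomposables of weight $W$ by word length. The graded pieces are the weight $W$ parts of $S^p(I)$ and $S^p(I')$ for $p\geq 2$, and these involve only generators of weight $<W$. So $\phi$ is a quasi-isomorphism on the decomposables of weight $W$, and the five lemma applies.
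\end{proof}

\subsection{Koszul complexes of quadrics}
Let $P$ be the free graded commutative algebra on generators $a_i^x,b_i^x$ of degree $m$, where $1\leq i\leq g$ and $1\leq x\leq v$. For an unordered pair $f=\{x,y\}$, with $x=y$ allowed, put
\begin{equation}\label{equ:Delta}
\Delta_f=(-1)^m(Q_{xy}+Q_{yx}),\qquad\text{where}\quad Q_{xy}=\sum_{i=1}^g a_i^xb_i^y .
\end{equation}
A set $F$ of such pairs has the Koszul complex
\[
K(F)=P\otimes\wedge(\theta_f:f\in F),\qquad d=\sum_{f\in F}\Delta_f\,\partial_f ,
\]
where the $\theta_f$ are odd and $\partial_f=\partial/\partial\theta_f$. We write $H_{e,n}$ for the homology of polynomial degree $e$ in the $\theta_f$ and $n$ in the generators of $P$.

\begin{lemma}\label{lem:pos}
$H_{e,n}(K(F))=0$ if $e\geq 1$ and $n<g$.
\end{lemma}
\begin{proof}
Extend scalars to $\mathbb R$. Declare the monomials orthogonal, the squared norm of a monomial being the product of the factorials of its exponents. Then multiplication by a generator is adjoint to the corresponding left derivative. With $\sigma=(-1)^m$, the Leibniz rule gives
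\begin{equation}\label{equ:comm}
[Q_{x'y'}^*,Q_{xy}]=g\,\delta_{xx'}\delta_{yy'}
+\sigma\,\delta_{yy'}\sum_i a_i^x\frac{\partial}{\partial a_i^{x'}}
+\sigma\,\delta_{xx'}\sum_i b_i^y\frac{\partial}{\partial b_i^{y'}},
\end{equation}
and
\[
dd^*+d^*d=\sum_f\Delta_f\Delta_f^*+\sum_{f,f'}[\Delta_{f'}^*,\Delta_f]\,\theta_{f'}\partial_f .
\]
After rescaling the $\theta_f$ we may assume that $\Delta_f=\sum_{x,y}u_f^{xy}Q_{xy}$ with orthonormal vectors $u_f\in\mathbb R^{v\times v}$. For $z$ of bidegree $(e,n)$ set $z_{xy}=\sum_fu_f^{xy}\partial_fz$. Then $\sum_{x,y}|z_{xy}|^2=\sum_f|\partial_fz|^2=e|z|^2$, and
\[
|dz|^2+|d^*z|^2\geq\sum_{x,y,x',y'}\big([Q_{x'y'}^*,Q_{xy}]\,z_{xy},\,z_{x'y'}\big).
\]
The first term of \eqref{equ:comm} contributes $ge|z|^2$ to the right-hand side. By Cauchy--Schwarz, the contribution of the second has absolute value
\[
\Big|\sum_{i,x,x',y}\Big(\frac{\partial z_{xy}}{\partial a_i^{x'}},\frac{\partial z_{x'y}}{\partial a_i^{x}}\Big)\Big|
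\leq\sum_{i,x,x',y}\Big|\frac{\partial z_{xy}}{\partial a_i^{x'}}\Big|^2 .
\]
The third obeys the same bound with $b$ in place of $a$. By Euler's identity the two bounds add up to $n\sum_{x,y}|z_{xy}|^2=ne|z|^2$. Hence
\[
|dz|^2+|d^*z|^2\geq e(g-n)|z|^2 .
\]
So a cycle that is orthogonal to the boundaries is zero.
\end{proof}

Now let $\Gamma$ be any multigraph with $N\geq 1$ vertices whose edges are labelled bijectively by $F$. The labels need not reflect the incidences of $\Gamma$. Let $C(\Gamma)$ be the quotient complex of $K(F)$ in which $P\cdot\prod_{f\in F'}\theta_f$ is set to zero whenever the edges in $F'$ fail to connect all vertices of $\Gamma$.

\begin{lemma}\label{lem:conn}
$H_{e,n}(C(\Gamma))=0$ if $e\geq N$ and $n<g$.
\end{lemma}
\begin{proof}
Suppose that all edges are tadpoles. Then $C(\Gamma)=0$ for $N>1$, and Lemma \ref{lem:pos} applies for $N=1$. Otherwise choose an edge $f$ that is not a tadpole. The monomials without $\theta_f$ form the subcomplex $C(\Gamma\setminus f)$, with quotient $\theta_f\,C(\Gamma/f)$. This gives an exact sequence
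\[
H_{e,n}(C(\Gamma\setminus f))\to H_{e,n}(C(\Gamma))\to H_{e-1,n}(C(\Gamma/f)).
\]
The outer terms vanish by induction on the number of edges.
\end{proof}

\section{Graph complexes}\label{sec:def}
\subsection{The three complexes}
We recall the predual complexes of \cite[sections 3 and 7.1]{FNW}. Write $H^\bullet(W_g)=\Q\oplus V\oplus\Q\omega$, so that $\alpha\beta=\langle\alpha,\beta\rangle\omega$ for $\alpha,\beta\in V$. Choose a basis $a_1,\dots,a_g,b_1,\dots,b_g$ of $V$ with $a_ib_l=\delta_{il}\omega$ and $a_ia_l=b_ib_l=0$.

The vertices of a graph carry any number of decorations, on which the graph depends multilinearly. Decorations in $V$ have \emph{size} $1$, the decoration $\omega$ has size $2$, and $D$ is the total size. The valence of a vertex counts its half-edges and its decorations, and must be at least $3$. Vertices have degree $-2m$, edges have degree $2m-1$, and reordering follows the Koszul rule. Edges are odd, so a graph with a multiple edge is zero. A \emph{tip} is a trivalent vertex with one edge and two decorations.

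The following operators are sums over edges or tips. The edge concerned is first moved to the front of the ordering.
\begin{itemize}
\item $d_c$ contracts an edge that is not a tadpole, with coefficient $-1$.
\item $d_\Delta$ replaces an edge $f=\{x,y\}$ by the decorations $\Delta_f$ of \eqref{equ:Delta}, superscripts indicating vertices.
\item $d_\omega$ replaces an edge $\{x,y\}$ by $\omega^x+\omega^y$.
\item $d_{mul}$ deletes a tip together with its edge, and puts the product of its two decorations on the adjacent vertex.
\end{itemize}

The Chevalley--Eilenberg algebra $\fG=C_{CE}(\fg)$ is spanned by possibly disconnected graphs, multiplied by disjoint union. For $\GC_{(g),1}^\tp$ and $\GC_{(g),1}$ the decorations lie in $V$, tadpoles are respectively allowed and forbidden, and $d=d_c+d_\Delta$. For $\GC_{(g)}^\ex$ the decorations lie in $V\oplus\Q\omega$ and tadpoles are forbidden. In this case there are further free generators, the \emph{crosses} $\times_\alpha$, which are linear in $\alpha\in V$ and have weight $1$ and degree $m+1$. The differential is
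\[
d=d_c+d_\Delta+d_\omega+d_{mul}+d_\times .
\]
Each term of $d_\times$ creates one cross. It either deletes a decoration in $V$, or changes an $\omega$ into a decoration in $V$, or replaces an isolated vertex with three decorations $\alpha,\beta,\gamma\in V$ by
\begin{equation}\label{equ:cross}
\langle\alpha,\beta\rangle\,{\times_\gamma}+\langle\beta,\gamma\rangle\,{\times_\alpha}+\langle\gamma,\alpha\rangle\,{\times_\beta}.
\end{equation}

A graph of weight $W$ with $e$ edges and $c$ crosses has degree $mW-e+c$ in $\fG$. We do not count crosses in $v$ or $D$, so that $W=2(e-v)+D+c$. Trivalence gives $3v\leq 2e+D$, and therefore
\begin{equation}\label{equ:triv}
v\leq W,\qquad D\leq 3W-2e .
\end{equation}

Let $\G$ be the complex of indecomposables of $\fG$. It is spanned by the connected graphs and, where present, the crosses. Up to a shift by one, $\fg$ is its dual. We grade $\G$ by the \emph{excess}
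\begin{equation}\label{equ:excess}
j=e+1-W=2v-e-D+1,
\end{equation}
with $j=-1$ for a cross, and write $H_j$ for homology in excess $j$. The differential lowers the excess by one, and
\[
\gr^WH^{(1-m)W+j}(\fg)\cong\big(\gr^WH_j(\G)\big)^* .
\]
On $\G$ the operator $d_\times$ vanishes in weights $\geq 2$. The operators $d_\Delta$ and $d_\omega$ lower the loop order (first Betti number), while $d_c$ and $d_{mul}$ preserve it.

\subsection{Auxiliary complexes}
Throughout this subsection tadpoles are either always allowed or always forbidden.

Let $T=H^\bullet(S^m\times S^m)$, with basis $1,a,b,\omega=ab$. We call an augmented algebra $B$ \emph{elementary} if $B=\Q\oplus U$ or $B=T\oplus U$, where $U$ is a finite-dimensional $\mathbb Z/2$-graded space whose product with the augmentation ideal $\bar B$ is zero. Elements of $U$ are called \emph{inert} and have size $1$.

We use three complexes of connected graphs with decorations in $\bar B$.
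\begin{itemize}
\item $\G(B)$ is spanned by the at least trivalent graphs.
\item $\sR(B)$ is spanned by the at least trivalent graphs with one additional, distinguished inert decoration, the \emph{root}. We keep the root last in the ordering, so its parity is irrelevant.
\item $\sA(B)$ is spanned by the graphs with one additional \emph{external} vertex $*$. This vertex may have any valence and may be decorated, and the other vertices are at least trivalent. The vertex $*$ is never a tip and is not counted in $v$. Contracting an edge at $*$ yields the vertex $*$.
\end{itemize}
In each case the differential is $d_0=d_c+d_{mul}$. It squares to zero: operations on different edges anticommute, a contraction creates no tip, and a tip created by $d_{mul}$ carries $\omega$ and so has product zero. Weight and excess are given by the same formulas as before. The differential preserves $D$, the number of inert decorations, and the loop order $\ell$, which we indicate by a subscript.

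Marking an inert decoration in all possible ways is a chain map, and so is forgetting the mark. Their composite multiplies a graph by its number of inert decorations. Hence, compatibly with the excess,
\begin{equation}\label{equ:mark}
\text{the part of $\G_\ell(B)$ with at least one inert decoration is a retract of $\sR_\ell(B)\otimes U$.}
\end{equation}

Gluing at $*$ makes $\sA(B)$ a dg commutative algebra. It is freely generated by three kinds of graphs, all of positive weight:
\begin{itemize}
\item a single decoration at $*$;
\item a single tadpole at $*$, if tadpoles are allowed;
\item a graph with no decoration or tadpole at $*$ that is nonempty and connected after $*$ is deleted.
\end{itemize}
We write $\sI(B)$ for the complex of indecomposables. Let $\pi\colon\sA(B)\to B$ be the algebra map that multiplies the decorations of a graph without edges and kills all other graphs. It is a chain map, because on a graph with one edge the contributions of $d_c$ and $d_{mul}$ to $\pi d_0$ cancel or both vanish.

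\begin{lemma}\label{lem:ext}
The map $\pi$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
The graphs with no edge and at most one decoration form a subcomplex that $\pi$ maps isomorphically to $B$. The quotient is $\sA'\oplus\sA''$, where $*$ has valence one in $\sA'$ and at least two in $\sA''$. Here $\sA''$ is a subcomplex. The component $\sA'\to\sA''$ of the differential contracts the edge at $*$. It is bijective: up to sign, its inverse makes $*$ an ordinary vertex and joins it to a new external vertex. So the quotient is acyclic.
\end{proof}

\begin{cor}\label{cor:acyclic}
The complex $\sI_\ell(B)$ is acyclic for $\ell\geq 1$. The complex $\sI_0(T)$ is acyclic in sizes $D\geq 3$.
\end{cor}
\begin{proof}
The homology of $\sA(B)$ lies in loop order zero. So Lemma \ref{lem:indec} applies to the inclusion $\sA_0(B)\subset\sA(B)$, which gives the first claim.

For odd $m$ the algebra $T=S(a,b)$ is free. For even $m$ the algebra $T=\Q[a,b]/(a^2,b^2)$ has the resolution $S(a,b,\xi,\eta)$ with $d\xi=-a^2$ and $d\eta=-b^2$. Map these free algebras to $\sA_0(T)$ by sending $a,b$ to decorations at $*$, and $\xi,\eta$ to the tips with decorations $aa$, $bb$ attached to $*$. By Lemma \ref{lem:ext} this is a quasi-isomorphism. The generators have $D\leq 2$, so Lemma \ref{lem:indec} gives the second claim.
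\end{proof}

\section{Degree bounds and proof of Theorem \ref{thm:main}}
\subsection{Rooted graphs}
An edge between $*$ and an ordinary vertex may be regarded as an odd inert decoration of that vertex. This lowers $e$ by one and raises $D$ by one, so by \eqref{equ:excess} it \emph{preserves the excess}. In particular, $\sR(B)$ is the quotient of $\sI(B)$ spanned by the graphs in which $*$ is univalent and meets an edge.

\begin{lemma}\label{lem:trees}
The part of $\sR_0(T)$ in which the decorations other than the root have total size $\geq 3$ is acyclic. For every elementary $B$ we have $H_j(\sR_0(B))=0$ for $j<0$.
\end{lemma}
\begin{proof}
Since $\sR_0(T)=\sI_0(T)/\bar T$, the first claim follows from Corollary \ref{cor:acyclic}. The rest of $\sR_0(T)$ consists of single vertices with a root and two decorations of size $1$, and these have excess $0$. This settles the trees whose only inert decoration is the root.

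By the argument for \eqref{equ:mark}, it remains to treat trees with two roots. Consider the $p\geq 1$ vertices on the path from the first root to the second. After removing the roots and the edges of the path, each of these is the external vertex of a tree in the augmentation ideal $\bar\sA_0(B)$. So the complex is the bar construction $\bigoplus_{p\geq 1}\bar\sA_0(B)^{\otimes p}$, in which contracting an edge of the path multiplies two adjacent factors. By Lemma \ref{lem:ext} and the filtration by $p$, we may replace $\bar\sA_0(B)$ by $\bar B$.

We are left with words in a basis of $\bar B$. The excess of a word is minus the number of letters $\omega$, and the differential merges $ab$ or $ba$ into $\pm\omega$. Expand each $\omega$ to $ab$, and filter by the lexicographic order of the expanded word, with $a<b$. Only the mergers of $ab$ survive in the associated graded. If the expanded word contains $ab$, its graded piece is the cone of the isomorphism that merges the first occurrence, so it is acyclic. The other pieces contain no $\omega$ and lie in excess $0$.
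\end{proof}

\begin{prop}\label{prop:rooted}
For every elementary $B$ and every $\ell\geq 1$ we have $H_j(\sR_\ell(B))=0$ for $j\leq 0$.
\end{prop}
\begin{proof}
We use induction on $\ell$, for all $B$ at once. The differential never lowers the valence $r$ of $*$, so there is an exact sequence of complexes
\[
0\to\sI_\ell^{r\geq 2}(B)\to\sI_\ell(B)\to\sR_\ell(B)\to 0 .
\]
The middle term is acyclic by Corollary \ref{cor:acyclic}. Thus $H_j(\sR_\ell(B))\cong H_{j-1}(\sI_\ell^{r\geq 2}(B))$, and we must show that $\sI^{r\geq 2}_\ell(B)$ has no homology in negative excess.

Filter it by $r$. The associated graded omits the contractions of edges at $*$, since these raise $r$. The tadpole at $*$, if present, is a summand of excess $0$. In every other graph, delete $*$ and regard its $r$ edges as copies of a new odd inert decoration $\epsilon$. This identifies the graded piece with the part of
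\[
\G_{\ell-r+1}(B\oplus\Q\epsilon)
\]
that has exactly $r$ decorations $\epsilon$. Since $r\geq 2$, the loop order has dropped. By \eqref{equ:mark}, together with Lemma \ref{lem:trees} or the induction hypothesis, this piece has no homology in negative excess.
\end{proof}

\subsection{Removing the root}

\begin{prop}\label{prop:unrooted}
Let $B$ be elementary and $j<0$. If $B=\Q\oplus U$ or $W\geq 3$, then $\gr^WH_j(\G(B))=0$.
\end{prop}
\begin{proof}
The complex is the direct sum of three parts.

\emph{Graphs with an inert decoration.} Apply \eqref{equ:mark}, Lemma \ref{lem:trees} and Proposition \ref{prop:rooted}.

\emph{Graphs without decorations.} These have $\ell\geq 1$. Define $s\colon\G(\Q)\to\sR(\Q)$ by placing a root at each vertex $x$ in turn, with coefficient $\mathrm{val}(x)-2$. These coefficients add under contraction, so $s$ is a chain map. Define $q\colon\sR(\Q)\to\G(\Q)$ by deleting the root, the result being zero if the root is at a trivalent vertex. This is also a chain map. Indeed, if the root is at a trivalent vertex with two edges, then the contractions of these edges cancel once the root is deleted. If it is at a trivalent vertex with a tadpole, there is no other edge. Now $qs=W\cdot\mathrm{id}$, and $s$ lowers the excess by one. So Proposition \ref{prop:rooted} gives the claim.

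\emph{Graphs with $D>0$ and all decorations in $\bar T$.} Here $W\geq 3$ by hypothesis. Let $\sM$ be the complex of such graphs with one marked decoration, where $d_{mul}$ marks a product if one of its factors is marked. Mark each decoration in turn, with its size as coefficient. This is a chain map to $\sM$, because sizes add under multiplication. Forgetting the mark afterwards gives $D\cdot\mathrm{id}$, so it suffices to treat $\sM$.

The graphs with a marked $\omega$ form a subcomplex of $\sM$, which is $\sR(T)$ with the excess lowered by one. The quotient consists of two copies of $\sR(T)$, in which the root is a marked $a$ or a marked $b$. For $\ell\geq 1$, none of these has homology in negative excess, by Proposition \ref{prop:rooted}. For $\ell=0$ we have $D=W+2\geq 5$. The unmarked decorations then have total size at least $3$, and all three complexes are acyclic by Lemma \ref{lem:trees}.
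\end{proof}

\begin{rem}
For $B=\Q\oplus U$ and $\ell\geq 1$ the proof also gives vanishing for $j=0$. This is the bound from which Naef and Willwacher \cite{NW} deduce the stable injectivity of the Johnson homomorphism.
\end{rem}

\subsection{Lower bound: parts (i) and (ii)}
Filter $\G$ by loop order. For $\GC^\tp_{(g),1}$ and $\GC_{(g),1}$ the associated graded is $\G(\Q\oplus V)$, with or without tadpoles, where all of $V$ is inert. So Proposition \ref{prop:unrooted} proves (i).

Now let $\fg=\GC^\ex_{(g)}$ and $g\geq 2$. For $W\geq 3$ the same filtration leaves the differential $d_c+d_{mul}$. Filter once more by the number of decorations in $U=\mathrm{span}(a_i,b_i:i\geq 2)$. Then only products of $a_1$ with $b_1$ survive, and the associated graded is $\G(T\oplus U)$. Proposition \ref{prop:unrooted} applies again.

The weights $1$ and $2$ are checked directly. Greek letters now denote basis vectors of $V$, and a prime exchanges $a_i$ with $b_i$. We write $[\cdots]$ for a single vertex with the given decorations, and $[\alpha\beta|\gamma\delta]$ for two tips joined by an edge.

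For $W=1$ only the crosses have negative excess. Given $\gamma$, choose $\alpha\notin\{\gamma,\gamma'\}$. Then \eqref{equ:cross} gives $d[\alpha\alpha'\gamma]=\pm{\times_\gamma}$.

For $W=2$ the graphs of negative excess are $[\alpha\beta\gamma\delta]$ and $[\omega\gamma\delta]$. We have
\[
d[\alpha\beta|\gamma\delta]=-[\alpha\beta\gamma\delta]+\langle\alpha,\beta\rangle[\omega\gamma\delta]+\langle\gamma,\delta\rangle[\omega\alpha\beta],
\]
so it suffices to show that each $[\omega\gamma\delta]$ is a boundary. Since $g\geq 2$, there is an $\alpha\notin\{\gamma',\delta\}$, and for any such $\alpha$
\[
d\big([\alpha\alpha'|\gamma\delta]-(-1)^m[\alpha\gamma|\alpha'\delta]\big)=\langle\alpha,\alpha'\rangle[\omega\gamma\delta]+\langle\gamma,\delta\rangle[\omega\alpha\alpha'].
\]
If $\delta\neq\gamma'$, the right-hand side is $\pm[\omega\gamma\delta]$. If $\delta=\gamma'$, take $\alpha=\gamma$ to obtain $\pm2[\omega\gamma\delta]$. This proves (ii).\qed

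\subsection{Upper bound: part (iii)}\label{sec:upper}
Consider the number
\begin{equation}\label{equ:filt}
2\,\#\{\text{crosses}\}+\#\{\text{decorations }\omega\}-v .
\end{equation}
It is preserved by $d_\Delta$ and raised by every other term of the differential. So it suffices to prove the vanishing for $(\G,d_\Delta)$.

Let $\Gamma_v$ be the complete graph on $\{1,\dots,v\}$, with a tadpole at each vertex if tadpoles are allowed. Label each edge by its pair of endpoints, and let $F_v$ be the set of labels. The operator $d_\Delta$ preserves the valence of every vertex, so the trivalence condition selects a direct summand. Hence the part of $(\G,d_\Delta)$ with $v$ vertices is a direct summand of
\begin{equation}\label{equ:labelled}
\big(C(\Gamma_v)\otimes\Q[\omega^1,\dots,\omega^v]\big)_{S_v},
\end{equation}
where the differential acts on the first factor.

Take a graph of weight $W$ and excess $j\geq 1$, with $n$ decorations in $V$. By \eqref{equ:triv},
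\[
e=W-1+j\geq v\qquad\text{and}\qquad n\leq 3W-2e=W+2-2j<g .
\]
By Lemma \ref{lem:conn} there is no homology in these bidegrees. This completes the proof of Theorem \ref{thm:main}.\qed

\section{The Chevalley--Eilenberg complex and proof of Theorem \ref{thm:CE}}
Let $W\geq 1$ and $g\geq 3W-1$. In particular $g\geq 2$.

Suppose first that $k<mW$. Filter $\fG$ by \eqref{equ:filt}, which leaves the differential $d_\Delta$. The description \eqref{equ:labelled} holds with $K(F_v)$ in place of $C(\Gamma_v)$, and with a further tensor factor for the crosses, on which the differential is zero. A graph of degree $k=mW-e+c<mW$ has $e\geq 1$. By \eqref{equ:triv} it has $n\leq 3W-2<g$ decorations in $V$. So Lemma \ref{lem:pos} gives the vanishing.

Suppose next that $k>mW$. Filter $\fG$ by word length. The homology of the associated graded is the free graded commutative algebra on $H(\G)$. By parts (i) and (ii) of Theorem \ref{thm:main}, a nonzero class in $\gr^{W'}H_j(\G)$ has $j\geq 0$. Its degree in $\fG$ is therefore $mW'-(W'-1+j)\leq mW'$. A product of such classes of total weight $W$ has degree at most $mW$.\qed

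\section{Koszulness and quadratic presentations}
We finish with the formal deduction of Corollary \ref{cor:Koszul}, following \cite[section 8]{FNW}.

Put $\fh=\bigoplus_W\gr^WH^{(1-m)W}(\fg)$. Let $\tau\fg\subset\fg$ be the dg Lie subalgebra spanned, in each weight $W$, by the elements of degree $<(1-m)W$ and the cocycles of degree $(1-m)W$. By Theorem \ref{thm:main} the maps $\fg\leftarrow\tau\fg\to\fh$ are quasi-isomorphisms in weights $\leq W_0$. Filtering by word length, the same follows for the first two arrows of
\[
C_{CE}(\fg)\to C_{CE}(\tau\fg)\leftarrow C_{CE}(\fh)\to\ft^! .
\]
The last arrow is the quotient by the generators of weight $\geq 2$ and their differentials. It identifies $\ft^!$ with the part of $H_{CE}(\fh)$ whose word length equals its weight.

A cochain of $\fh$ of weight $W$ and word length $p$ has degree $(m-1)W+p$. Theorem \ref{thm:CE} therefore says that, for $W\leq W_0$, the cohomology of $\fh$ vanishes unless $p=W$. So the last arrow is a quasi-isomorphism in these weights too. For a Lie algebra graded by positive weights, the cohomology groups with $p=1$ and $p=2$ are dual to the minimal generators and the minimal relations. Hence $\ft\to\fh$ is an isomorphism in weights $\leq W_0$. The vanishing for $p\neq W$ is then the Koszul property of $\ft$ in this range.

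Finally let $m=1$, $g\geq 6$ and $\fg=\GC^\ex_{(g)}$. In weights $1$ and $2$ the complex $\G$ is
\[
\wedge^3V\to V\qquad\text{and}\qquad \mathrm{Sym}^2(\wedge^2V)\to\wedge^4V\oplus\wedge^2V,
\]
and both maps are surjective by Theorem \ref{thm:main}(ii). The classical decompositions
\[
\wedge^3V\cong V(\lambda_3)\oplus V,\qquad \mathrm{Sym}^2(\wedge^2V)\cong V(2\lambda_2)\oplus\wedge^4V\oplus\wedge^2V
\]
give $\gr^1\fh\cong V(\lambda_3)$ and $\gr^2\fh\cong V(2\lambda_2)$. The bracket $\wedge^2\gr^1\fh\to\gr^2\fh$ is surjective, and $V(2\lambda_2)$ occurs exactly once in $\wedge^2V(\lambda_3)$ \cite[section 10]{Hain}. So the kernel of the bracket is the invariant complement of $V(2\lambda_2)$.\qed

\begin{thebibliography}{99}

\bibitem{BW} S. Brun and T. Willwacher, \emph{Stable cohomology of graph complexes in odd dimensions}, arXiv:2208.09358.

\bibitem{CW} R. Campos and T. Willwacher, \emph{A model for configuration spaces of points}, arXiv:1604.02043.

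\bibitem{CGP} M. Chan, S. Galatius and S. Payne, \emph{Topology of moduli spaces of tropical curves with marked points}, arXiv:1903.07187.

\bibitem{FNW} M. Felder, F. Naef and T. Willwacher, \emph{Stable cohomology of graph complexes}, arXiv:2106.12826. Numbering refers to the version of June 2021.

\bibitem{Hain} R. Hain, \emph{Infinitesimal presentations of the Torelli groups}, J. Amer. Math. Soc. 10 (1997), 597--651.

\bibitem{Harer} J. Harer, \emph{The virtual cohomological dimension of the mapping class group of an orientable surface}, Invent. Math. 84 (1986), 157--176.

\bibitem{KWZ} A. Khoroshkin, T. Willwacher and M. \v Zivkovi\'c, \emph{Differentials on graph complexes II: hairy graphs}, arXiv:1508.01281.

\bibitem{Kostant} B. Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. 74 (1961), 329--387.

\bibitem{KRW} A. Kupers and O. Randal-Williams, \emph{On the Torelli Lie algebra}, arXiv:2106.16010.

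\bibitem{NW} F. Naef and T. Willwacher, \emph{The Johnson homomorphism, embedding calculus and graph complexes}, arXiv:2602.09915.

\bibitem{Priddy} S. Priddy, \emph{Koszul resolutions}, Trans. Amer. Math. Soc. 152 (1970), 39--60.

\bibitem{SSW} S. V. Sam, A. Snowden and J. Weyman, \emph{Homology of Littlewood complexes}, arXiv:1209.3509.

\bibitem{SW} P. \v Severa and T. Willwacher, \emph{Equivalence of formalities of the little discs operad}, Duke Math. J. 160 (2011), 175--206.

\bibitem{Wil} T. Willwacher, \emph{M. Kontsevich's graph complex and the Grothendieck--Teichm\"uller Lie algebra}, Invent. Math. 200 (2015), 671--760.

\end{thebibliography}
\end{document}
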